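\documentclass[a4paper,reqno,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=magenta]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\1}{\mathbf{1}}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bl}[1]{\Vert #1\Vert_{\BL^*}}

\title{A short proof of the quantitative mean-field limit\\ for interacting branching diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the convergence rate obtained by Fontbona and Mu\~noz-Hern\'andez for mean-field interacting diffusions with logistic binary branching. We condition on the genealogy and apply the classical synchronous coupling along each ancestral line. The auxiliary particles obtained in this way depend on each other only within families, and a variance bound suffices to control their empirical measure. No optimal transport is needed. The argument also gives more: for a population of scale $K$ in $\RR^d$, the rate in the dual bounded-Lipschitz distance is $K^{-1/2}$ if $d=1$, $K^{-1/2}\log(1+K)$ if $d=2$ and $K^{-1/d}$ if $d\geq3$, plus the $L^1$ error on the initial mass.
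\end{abstract}

\section{Introduction and main result}

A spatially structured population can be described by the random motions, births and deaths of its members, or by a nonlinear evolution equation for its density. The first description often converges to the second as the population grows \cite{FM2004,BM2015}. Fontbona and M\'el\'eard \cite{FM2015} proved such a limit for a non-local version of the cross-diffusion model of \cite{SKT1979}, by a compactness argument that gives no speed of convergence. A rate was later found by Fontbona and Mu\~noz-Hern\'andez \cite{FMH2022} in the case of one species with spatially homogeneous birth and death rates. The purpose of this work is to prove their theorem in a simpler way.

Fix an integer $K\geq1$. At time $t$ there are $N_t^K$ living individuals, labelled by a set $V_t$, and the state of the population is the element
\[
  \mu_t^K=\frac1K\sum_{i\in V_t}\delta_{X_t^i}
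\]
of the space $\mathcal M^+(\RR^d)$ of finite nonnegative measures. It evolves by the following rules.
\begin{itemize}
  \item Every individual gives birth at rate $r>0$ to one child, which is placed at the position of its parent.
  \item Every individual dies at rate $cN_t^K/K$, where $c>0$.
  \item During its life, individual $i$ moves according to
  \begin{equation}\label{eq:particle}
    \dd X_t^i=b\bigl(X_t^i,H*\mu_t^K(X_t^i)\bigr)\,\dd t+\sigma\bigl(X_t^i,G*\mu_t^K(X_t^i)\bigr)\,\dd B_t^i .
  \end{equation}
  The $B^i$ are independent $d$-dimensional Brownian motions, also independent of the initial state and of the births and deaths.
\end{itemize}
We work under the assumptions of \cite{FMH2022}.

\medskip
\noindent\textbf{Hypothesis (H)}:
\begin{enumerate}
  \item[H.1.] The initial mass $N_0^K/K$ tends in law to a constant $n_0\in(0,\infty)$. Given $N_0^K$, the initial positions form an i.i.d.\ sample from a law $\bar\mu_0$, which is the same for all $K$.
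  \item[H.2.] The coefficients $b\colon\RR^d\times\RR_+\to\RR^d$ and $\sigma\colon\RR^d\times\RR_+\to\RR^{d\times d}$ are Lipschitz, and $|\sigma(x,v)|\leq C_\sigma(1+v)$ for some constant $C_\sigma$.
  \item[H.3.] The kernels $G,H\colon\RR^d\to\RR_+$ are Lipschitz and bounded.
\end{enumerate}
Put $\mu_0\coloneqq n_0\bar\mu_0$ and, for $\mu\in\mathcal M^+(\RR^d)$,
\[
  L_\mu\phi(x)\coloneqq\tfrac12\mathrm{Tr}\bigl(\sigma\sigma^{\mathrm t}(x,G*\mu(x))\,\mathrm{Hess}\,\phi(x)\bigr)+b(x,H*\mu(x))\cdot\nabla\phi(x).
\]
The limit is defined by the following special case of \cite[Theorem 3.1]{FM2015}.

\begin{thm}\label{thm:limit}
Let $T>0$. Suppose that \textnormal{(H)} holds and that $\sup_K\EE(\langle\mu_0^K,1\rangle^p)<\infty$ for some $p\geq3$. There is exactly one weakly continuous path $(\mu_t)_{t\in[0,T]}$ in $\mathcal M^+(\RR^d)$ such that
\begin{equation}\label{eq:pde}
  \langle\mu_t,f(t,\cdot)\rangle=\langle\mu_0,f(0,\cdot)\rangle+\int_0^t\bigl\langle\mu_s,\bigl(\partial_s+L_{\mu_s}+r-c\langle\mu_s,1\rangle\bigr)f(s,\cdot)\bigr\rangle\,\dd s
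\end{equation}
for all $t\in[0,T]$ and all $f\in C_b^{1,2}([0,T]\times\RR^d)$ with $(1+|x|)|\nabla f|$ bounded. The processes $\mu^K$ converge in law to this path in $D([0,T],\mathcal M^+(\RR^d))$.
\end{thm}

We use only the existence and uniqueness statement. It involves the initial data through $\mu_0$ alone, so it does not require the moment assumption (apply the theorem with $N_0^K=\lceil Kn_0\rceil$). Taking $f=1$ shows that $n_t\coloneqq\langle\mu_t,1\rangle$ satisfies
\begin{equation}\label{eq:logistic}
  \dot n_t=(r-cn_t)n_t,\qquad\text{whence}\qquad 0<n_t\leq n_0e^{rt}.
\end{equation}

Let $\bl{\cdot}$ be the dual bounded-Lipschitz norm, recalled in Section \ref{sec:prelim}, and set
\[
  I_p(K)\coloneqq\EE\bigl(|\langle\mu_0^K,1\rangle-n_0|^p\bigr)^{1/p},\qquad
  \eps_d(K)\coloneqq
  \begin{cases}
    K^{-1/2}, & d=1,\\
    K^{-1/2}\log(1+K), & d=2,\\
    K^{-1/d}, & d\geq3.
  \end{cases}
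\]

\begin{thm}\label{thm:main}
Suppose that \textnormal{(H)} holds and that $\int|x|^q\,\mu_0(\dd x)<\infty$ for some $q>2$. For every $T>0$ there is a constant $C_T$, depending only on $T$, $d$, $q$, $\mu_0$, $r$, $c$, $b$, $\sigma$, $G$ and $H$, such that for all $K\geq1$ and $p\in\{1,2\}$,
\[
  \sup_{t\in[0,T]}\EE\bigl(\bl{\mu_t^K-\mu_t}^p\bigr)^{1/p}\leq C_T\bigl(I_p(K)+\eps_d(K)\bigr).
\]
\end{thm}

We have $I_1\leq I_4$, and $\eps_d(K)\leq CK^{-1/4}$ when $d\leq4$. The case $p=1$ therefore contains the main theorem of \cite{FMH2022}:

\begin{cor}[{\cite[Theorem 2]{FMH2022}}]
Under the assumptions of Theorem \ref{thm:main}, for all $K\geq1$,
\[
  \sup_{t\in[0,T]}\EE\bigl(\bl{\mu_t^K-\mu_t}\bigr)\leq C_T
  \begin{cases}
    I_4(K)+K^{-\frac14}+K^{-\frac{q-2}{2q}}, & d<4,\\
    I_4(K)+K^{-\frac14}(\log(1+K))^{\frac12}+K^{-\frac{q-2}{2q}}, & d=4,\\
    I_4(K)+K^{-\frac1d}+K^{-\frac{q-2}{2q}}, & d>4.
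  \end{cases}
\]
\end{cor}

In \cite{FMH2022} this is stated with a uniform moment bound of order at least four on the initial mass, and with one value of $q$ excluded. Neither restriction is needed here. For $d=3$, Theorem \ref{thm:main} improves the rate from $K^{-1/4}$ at best to $K^{-1/3}$ for every $q>2$. The exponent $1/d$ is sharp for $d\geq3$ (Remark \ref{rmk:sharp}).

The proof in \cite{FMH2022} compares the population with a system of conditionally i.i.d.\ particles. Since a child is born at the position of its parent, independence has to be restored at every birth. This is done there by drawing the position of the auxiliary newborn from a measurably selected optimal transport plan. Our observation is that independence need not be restored: only $O(K)$ of the roughly $K^2$ pairs of individuals are related, so variances are of the same order as for an i.i.d.\ sample. This removes the transport plans, the second auxiliary system used to verify independence, and the analysis of the coupling at jump times. Averaging the coupling error over the living individuals also removes the fourth-moment estimate on the mass.

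The tools we combine are known. The synchronous coupling is that of McKean and Sznitman \cite{Szn1991}. Claisse, Kang and Tan \cite{CKT2024} use common noises, label by label, to prove well-posedness for McKean--Vlasov branching diffusions; they also obtain propagation of chaos, without a rate. The passage from variances to a distance between measures is Dudley's multiscale argument \cite{Dud1969}, with the decomposition of $\RR^d$ into shells from \cite{DSS2013,FG2015}. Fournier and Guillin \cite[Section 7]{FG2015} already apply that method to some dependent samples. The nonlinear process of Proposition \ref{prop:nonlinear} appears in \cite{FM2015,FMH2022}, and the $L^2$ computation for the mass in Lemma \ref{lem:mass} appears in \cite{FMH2022}; we prove both again. In a different direction, Cao, Ren and Tan \cite{CRT2026} allow position-dependent branching and obtain a weak error of order $1/K$ for smooth functionals, by means of a master equation. They require smooth coefficients and non-degenerate noise, which (H) does not provide.

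Besides standard stochastic calculus, we rely only on the definition of $(\mu_t)$ in Theorem \ref{thm:limit} and on the existence theorem for Lipschitz McKean--Vlasov equations. The next section states two preliminary facts and outlines the proof.

\section{Preliminaries and strategy of the proof}\label{sec:prelim}

For $\varphi\colon\RR^d\to\RR$ let $\Vert\varphi\Vert_\BL\coloneqq\sup|\varphi|+\mathrm{Lip}(\varphi)$. For a finite signed measure $\xi$, let $|\xi|$ be its total variation measure and
\[
  \bl{\xi}\coloneqq\sup\bigl\{|\langle\xi,\varphi\rangle|:\Vert\varphi\Vert_\BL\leq1\bigr\}.
\]
We write $M_q(\rho)\coloneqq\int|x|^q\rho(\dd x)$ for a measure $\rho$, $\Vert U\Vert_2\coloneqq\EE(U^2)^{1/2}$ for a real random variable $U$, and $\bar\mu_t\coloneqq\mu_t/n_t$.

The first fact says that bounds on the second moments of $\xi(A)$ already give the rate $\eps_d$. Its proof is in the Appendix.

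\begin{lem}\label{lem:dyadic}
Let $\rho$ be a probability measure on $\RR^d$ with $M_q(\rho)<\infty$ for some $q>2$, and let $K\geq1$ and $\Lambda>0$. Let $\xi$ be a random finite signed measure such that, for every Borel set $A$,
\begin{equation}\label{eq:cells}
  \EE\bigl(\xi(A)^2\bigr)\leq\Lambda^2\frac{\rho(A)}{K}\qquad\text{and}\qquad\EE\bigl(|\xi|(A)^2\bigr)\leq\Lambda^2\rho(A).
\end{equation}
Then $\EE(\bl{\xi}^2)^{1/2}\leq C_{d,q}\,\Lambda\,(1+M_q(\rho))^{1/2}\,\eps_d(K)$, where $C_{d,q}$ depends only on $d$ and $q$.
\end{lem}

The second fact identifies $\bar\mu_t$ with the law of a diffusion. It is proved in Section \ref{sec:proof}.

\begin{prop}\label{prop:nonlinear}
Under the assumptions of Theorem \ref{thm:main}, let $W$ be a Brownian motion in $\RR^d$ and let $Y_0$ be independent of $W$, with law $\bar\mu_0$. The equation
\begin{equation}\label{eq:nonlinear}
  \dd Y_t=b\bigl(Y_t,H*\mu_t(Y_t)\bigr)\,\dd t+\sigma\bigl(Y_t,G*\mu_t(Y_t)\bigr)\,\dd W_t
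\end{equation}
has a unique strong solution on $[0,T]$. The law of $Y_t$ is $\bar\mu_t$, and $\sup_{t\leq T}M_q(\bar\mu_t)<\infty$.
\end{prop}

\subsection{Proof strategy and plan of the paper}

Fix $T$ and $K$. Until the last step of the proof we condition on the initial size, so that \emph{$N_0^K=N$ is deterministic}. The letter $C_T$ denotes constants that depend only on the quantities listed in Theorem \ref{thm:main}, and in particular not on $K$ or $N$. Set
\[
  m_t\coloneqq\frac{N_t^K}{K},\qquad\lambda\coloneqq1+m_0,\qquad D_t\coloneqq\bl{\mu_t^K-\mu_t}.
\]
We will attach to each individual $i$ a solution $Y^i$ of \eqref{eq:nonlinear}, and put
\[
  \nu_t^K\coloneqq\frac1K\sum_{i\in V_t}\delta_{Y_t^i},\qquad
  \Delta_t\coloneqq\frac1{N_t^K}\sum_{i\in V_t}\bigl(|X_t^i-Y_t^i|\wedge2\bigr),
\]
with $\Delta_t\coloneqq0$ if $V_t$ is empty. We will show that the following bounds hold for all $t\in[0,T]$.

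\medskip
\noindent\textbf{Condition (C)}:
\begin{enumerate}
  \item[C.1.] $\Vert m_t\Vert_2\leq C_T\lambda$ and $\Vert m_t-n_t\Vert_2\leq C_T\bigl(|m_0-n_0|+\lambda K^{-1/2}\bigr)$.
  \item[C.2.] $\EE\bigl(\bl{\nu_t^K-m_t\bar\mu_t}^2\bigr)^{1/2}\leq C_T\,\lambda\,\eps_d(K)$.
  \item[C.3.] $\EE(\Delta_t^2)\leq C_T\int_0^t\EE(D_s^2)\,\dd s$.
\end{enumerate}

Section \ref{sec:coupling} constructs the $Y^i$ and verifies these three bounds. Section \ref{sec:proof} deduces Theorem \ref{thm:main} from the triangle inequality and Gronwall's lemma. Section \ref{sec:ext} discusses sharpness and other branching mechanisms.

\section{Pathwise construction and coupling}\label{sec:coupling}

The birth and death rates do not involve the positions. The system can therefore be built in two stages, and a third stage adds the auxiliary particles.

\begin{enumerate}
\item \emph{Genealogy.} Run the births and deaths on $[0,T]$, starting from $N$ founders labelled $1,\dots,N$ and labelling later individuals in order of birth. Let $\Gamma$ be the record of all birth times, death times and parents. It determines the sets $V_t$. Define the ancestor $\alpha_s(i)$ of $i$ at time $s\in[0,T]$ recursively: $\alpha_s(i)=i$ from the birth time of $i$ onwards, and before that time $\alpha_s(i)=\alpha_s(j)$, where $j$ is the parent of $i$. Founders are born at time $0$. The \emph{family} of founder $k$ is $\{i:\alpha_0(i)=k\}$, and $Z_t^k$ is the number of its members alive at time $t$.

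\item \emph{Positions.} Take $X_0^1,\dots,X_0^N$ with law $\bar\mu_0$ and Brownian motions $(B^i)_{i\geq1}$, all independent of each other and of $\Gamma$. Between consecutive events of $\Gamma$, solve the finite Lipschitz system \eqref{eq:particle}, starting each child at the position of its parent. This produces $(\mu_t^K)_{t\leq T}$.

\item \emph{Auxiliary particles.} For each individual $i$, concatenate the Brownian increments of its ancestors:
\[
  W_s^i\coloneqq\sum_j\int_0^s\1_{\{\alpha_u(i)=j\}}\,\dd B_u^j .
\]
Let $Y^i$ be the solution of \eqref{eq:nonlinear} driven by $W^i$ and started at $X_0^{\alpha_0(i)}$.
\end{enumerate}

Write $\EE_\Gamma$ for expectation given $\Gamma$. Under this conditioning, $u\mapsto\alpha_u(i)$ is a deterministic step function. Hence $W^i$ is a Brownian motion in the filtration generated by the initial positions and all the $B^j$. Moreover, $Y^i$ is a function of the initial position and the Brownian motions belonging to the family of $i$. With Proposition \ref{prop:nonlinear} we obtain:
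\begin{equation}\label{eq:key}
  \text{\emph{given $\Gamma$, each $Y_t^i$ has law $\bar\mu_t$, and the $N$ families $(Y^i)_{i:\,\alpha_0(i)=k}$ are independent.}}
\end{equation}

\subsection{Verification of condition (C.1)}

\begin{lem}\label{lem:mass}
We have $\EE((Z_t^k)^2)\leq2e^{2rT}$ for all $k\leq N$ and $t\leq T$, and \textnormal{(C.1)} holds.
\end{lem}

\begin{proof}
If deaths are suppressed, each family becomes a Yule process of rate $r$. So $\sup_{t\leq T}Z_t^k$ is dominated by a geometric variable of mean $e^{rT}$. This variable has moments of all orders, and its second moment is at most $2e^{2rT}$. Since $m_t=K^{-1}\sum_{k\leq N}Z_t^k$, it follows that $\Vert m_t\Vert_2\leq C_T\lambda$ and that $\sup_{t\leq T}m_t$ has moments of all orders.

The process $m$ jumps by $1/K$ at rate $rKm$ and by $-1/K$ at rate $cKm^2$. The moments just obtained justify Dynkin's formula for $g(t)\coloneqq\EE((m_t-n_t)^2)$, which by \eqref{eq:logistic} reads
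\begin{equation}\label{eq:dynkin}
  g(t)=g(0)+\int_0^t\EE\Bigl(2(m_s-n_s)^2\bigl(r-c(m_s+n_s)\bigr)+\frac{rm_s+cm_s^2}{K}\Bigr)\,\dd s .
\end{equation}
Thus $g(t)\leq(m_0-n_0)^2+C_T\lambda^2/K+2r\int_0^tg(s)\,\dd s$, and Gronwall's lemma gives the claim.
\end{proof}

\subsection{Verification of condition (C.2)}

\begin{lem}\label{lem:variance}
Condition \textnormal{(C.2)} holds.
\end{lem}

\begin{proof}
Let $\xi\coloneqq\nu_t^K-m_t\bar\mu_t=K^{-1}\sum_{i\in V_t}(\delta_{Y_t^i}-\bar\mu_t)$ and let $A$ be a Borel set. Grouping the individuals by family,
\[
  \xi(A)=\frac1K\sum_{k=1}^NS_k,\qquad S_k\coloneqq\sum_{i\in V_t:\,\alpha_0(i)=k}\bigl(\1_A(Y_t^i)-\bar\mu_t(A)\bigr).
\]
By \eqref{eq:key}, given $\Gamma$ the $S_k$ are independent and centered, and $S_k$ is a sum of $Z_t^k$ terms with second moments at most $\bar\mu_t(A)$. Minkowski's inequality gives $\EE_\Gamma(S_k^2)\leq(Z_t^k)^2\bar\mu_t(A)$. By Lemma \ref{lem:mass},
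\[
  \EE\bigl(\xi(A)^2\bigr)\leq\frac{\bar\mu_t(A)}{K^2}\sum_{k=1}^N\EE\bigl((Z_t^k)^2\bigr)\leq C_T\lambda^2\,\frac{\bar\mu_t(A)}{K}.
\]
Next, $|\xi|(A)\leq K^{-1}\sum_{i\in V_t}(\1_A(Y_t^i)+\bar\mu_t(A))$. Applying Minkowski's inequality given $\Gamma$ once more,
\[
  \EE\bigl(|\xi|(A)^2\bigr)\leq4\,\EE(m_t^2)\,\bar\mu_t(A)\leq C_T\lambda^2\bar\mu_t(A).
\]
So \eqref{eq:cells} holds with $\rho=\bar\mu_t$ and $\Lambda=C_T\lambda$. Lemma \ref{lem:dyadic} and the moment bound in Proposition \ref{prop:nonlinear} give (C.2).
\end{proof}

\subsection{Verification of condition (C.3)}

\begin{lem}\label{lem:lines}
Condition \textnormal{(C.3)} holds.
\end{lem}

\begin{proof}
Condition on $\Gamma$ and fix $i\in V_t$. Extend $X^i$ to times before its birth by $X_s^i\coloneqq X_s^{\alpha_s(i)}$. Children start at the position of their parents, so this path is continuous. It starts at $Y_0^i$ and satisfies
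\[
  \dd X_s^i=b\bigl(X_s^i,H*\mu_s^K(X_s^i)\bigr)\,\dd s+\sigma\bigl(X_s^i,G*\mu_s^K(X_s^i)\bigr)\,\dd W_s^i,\qquad 0\leq s\leq t .
\]
Given $\Gamma$, the mass of $\mu^K$ is bounded on $[0,T]$. The coefficients of this equation and of \eqref{eq:nonlinear} therefore have linear growth, and $\EE_\Gamma(|X_s^i-Y_s^i|^2)$ is bounded on $[0,t]$.

For $F\in\{G,H\}$ and $x,y\in\RR^d$,
\[
  |F*\mu_u^K(x)-F*\mu_u(y)|\leq|\langle\mu_u^K-\mu_u,F(x-\cdot)\rangle|+|F*\mu_u(x)-F*\mu_u(y)|\leq\Vert F\Vert_\BL\bigl(D_u+n_u|x-y|\bigr).
\]
Subtract the equations of $X^i$ and $Y^i$. This bound, (H.2), the Cauchy--Schwarz inequality and It\^o's isometry give
\[
  \EE_\Gamma\bigl(|X_s^i-Y_s^i|^2\bigr)\leq C_T\int_0^s\EE_\Gamma\bigl(|X_u^i-Y_u^i|^2+D_u^2\bigr)\,\dd u,\qquad s\leq t.
\]
The constant does not depend on $\Gamma$ or $i$, because it involves only the deterministic mass $n_u$. By Gronwall's lemma,
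\[
  \EE_\Gamma\bigl(|X_t^i-Y_t^i|^2\bigr)\leq C_T\int_0^t\EE_\Gamma(D_u^2)\,\dd u\qquad\text{for every }i\in V_t .
\]
The set $V_t$ is determined by $\Gamma$, so Jensen's inequality gives the same bound for $\EE_\Gamma(\Delta_t^2)$. Taking expectations yields (C.3).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first give the postponed proof of Proposition \ref{prop:nonlinear}, which does not involve the particle system.

\begin{proof}[Proof of Proposition \ref{prop:nonlinear}]
We use the classical existence theorem for McKean--Vlasov equations \cite[Theorem 4.21]{CD2018}. Let $\beta(t,x,\rho)$ and $\Sigma(t,x,\rho)$ be measurable, bounded in $t$ at $(x,\rho)=(0,\delta_0)$, and Lipschitz in $(x,\rho)$ uniformly in $t$, where probability measures are compared in the Wasserstein distance $\mathcal W_2$. Then, for any square-integrable $Y_0$ independent of $W$, the equation
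\[
  \dd Y_t=\beta(t,Y_t,\rho_t)\,\dd t+\Sigma(t,Y_t,\rho_t)\,\dd W_t,\qquad\rho_t=\mathrm{Law}(Y_t),
\]
has a strong solution on $[0,T]$. This applies to
\begin{equation}\label{eq:mkv}
  \beta(t,x,\rho)\coloneqq b\bigl(x,n_t\,H*\rho(x)\bigr),\qquad\Sigma(t,x,\rho)\coloneqq\sigma\bigl(x,n_t\,G*\rho(x)\bigr),
\end{equation}
because $|F*\rho(x)-F*\rho'(y)|\leq\Vert F\Vert_\BL(|x-y|+\mathcal W_2(\rho,\rho'))$ for $F\in\{G,H\}$.

For $f$ as in Theorem \ref{thm:limit}, apply It\^o's formula to $n_tf(t,Y_t)$. All the integrands are bounded. Taking expectations and using \eqref{eq:logistic}, we find that the weakly continuous path $(n_t\rho_t)_{t\leq T}$ solves \eqref{eq:pde}. By uniqueness, $n_t\rho_t=\mu_t$. Thus $Y$ solves \eqref{eq:nonlinear} and $Y_t$ has law $\bar\mu_t$. Finally, \eqref{eq:nonlinear} is an ordinary SDE whose coefficients are Lipschitz and of linear growth in $x$, uniformly in $t\leq T$. Its solution is therefore pathwise unique and satisfies $\sup_{t\leq T}\EE(|Y_t|^q)\leq C_T(1+M_q(\bar\mu_0))$.
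\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\Vert\varphi\Vert_\BL\leq1$, then $|\varphi(x)-\varphi(y)|\leq|x-y|\wedge2$. Since $\Delta_t\leq2$, it follows that
\[
  \bl{\mu_t^K-\nu_t^K}\leq m_t\Delta_t\leq n_t\Delta_t+2|m_t-n_t| .
\]
Also $\bl{m_t\bar\mu_t-\mu_t}=|m_t-n_t|$. By the triangle inequality,
\[
  D_t\leq n_t\Delta_t+3|m_t-n_t|+\bl{\nu_t^K-m_t\bar\mu_t}.
\]
We square, take expectations and insert (C). As $K^{-1/2}\leq2\eps_d(K)$, this gives
\[
  \EE(D_t^2)\leq C_T\bigl(|m_0-n_0|+\lambda\eps_d(K)\bigr)^2+C_T\int_0^t\EE(D_s^2)\,\dd s .
\]
The left side is bounded on $[0,T]$ because $D_t\leq m_t+n_t$, so Gronwall's lemma applies. Using $\lambda\leq1+n_0+|m_0-n_0|$ and $\eps_d(K)\leq1$, and writing out the conditioning on the initial size, we obtain
\[
  \EE\bigl(D_t^2\bigm|N_0^K\bigr)^{1/2}\leq C_T\bigl(|\langle\mu_0^K,1\rangle-n_0|+\eps_d(K)\bigr),\qquad t\in[0,T].
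\]
By Jensen's inequality, the same bound holds for $\EE(D_t^p\mid N_0^K)^{1/p}$ when $p\in\{1,2\}$. Taking the $L^p$ norm of both sides completes the proof.
\end{proof}

\section{Extensions}\label{sec:ext}

We close with two remarks on the scope of the result and of the method.

\begin{rmk}\label{rmk:sharp}
For $d\geq3$ the rate cannot be improved, even at $t=0$, by the usual volume argument \cite{Dud1969}. Take $N_0^K=K$ and let $\mu_0$ be uniform on $[0,1]^d$, so that $I_p(K)=0$. Put $\delta\coloneqq K^{-1/d}/4$, and let $\varphi$ be the distance to the support of $\mu_0^K$, truncated at $\delta$. The balls of radius $\delta$ around the $K$ atoms have total volume at most $1/2$. Hence $\langle\mu_0-\mu_0^K,\varphi\rangle\geq\delta/2$, while $\Vert\varphi\Vert_\BL\leq2$. This gives $\bl{\mu_0^K-\mu_0}\geq K^{-1/d}/16$.
\end{rmk}

\begin{rmk}
The law of $\Gamma$ enters the proof only through Lemma \ref{lem:mass}, so other branching mechanisms can be treated. Suppose that each individual dies at rate $\gamma(t)+cN_t^K/K$, and at rate $r(t)$ produces a litter at its own position. Here $c\geq0$, the functions $r,\gamma\geq0$ are bounded and measurable, and the litter sizes are independent copies of a variable $\zeta$ with $\EE(\zeta^2)<\infty$. Replace $r$ by $r(t)\EE(\zeta)-\gamma(t)$ in \eqref{eq:pde} and in the logistic equation, and let $\mu_t\coloneqq n_t\rho_t$ be the solution constructed from \eqref{eq:mkv}.

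Dynkin's formula for a family without deaths now gives $\EE((Z_t^k)^2)\leq\exp\bigl(T\Vert r\Vert_\infty\EE(2\zeta+\zeta^2)\bigr)$. The quantity inside the expectation in \eqref{eq:dynkin} becomes
\[
  2(m_s-n_s)^2\bigl(r(s)\EE(\zeta)-\gamma(s)-c(m_s+n_s)\bigr)+\frac{\bigl(r(s)\EE(\zeta^2)+\gamma(s)\bigr)m_s+cm_s^2}{K},
\]
so (C.1) follows as before. In both computations one stops the process when the number of individuals ever born exceeds $M$, applies Gronwall's lemma, and lets $M\to\infty$ by Fatou's lemma. The rest of the proof is unchanged, so the bound of Theorem \ref{thm:main} holds for this model. This covers the time-inhomogeneous pure branching case of \cite[Section 4]{FMH2022}, as well as non-binary births, which are left open in \cite[Section 6]{FMH2022}.
\end{rmk}

The argument does not cover position-dependent birth or death rates, since the genealogy is then no longer independent of the Brownian motions. It also does not produce the coupling with a conditionally i.i.d.\ system constructed in \cite{FMH2022}, which is of separate interest.

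\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:dyadic}]
Let $A$ be a Borel subset of a half-open cube of side $R\geq1$. For $\ell\geq0$, cut the cube into $2^{\ell d}$ equal half-open cubes, and let $\mathcal Q_\ell$ consist of their nonempty intersections with $A$. Given $\varphi$ with $\Vert\varphi\Vert_\BL\leq1$, define $\varphi_\ell$ on each $Q\in\mathcal Q_\ell$ as the value of $\varphi$ at some point of $Q$, and put $\varphi_{-1}\coloneqq0$. On $A$ we have $|\varphi-\varphi_\ell|\leq\sqrt d\,R\,2^{-\ell}$ for all $\ell\geq-1$. For $\ell\geq0$, the difference $\varphi_\ell-\varphi_{\ell-1}$ is therefore bounded by $3\sqrt d\,R\,2^{-\ell}$, and it is constant on each $Q\in\mathcal Q_\ell$. Writing $\varphi=(\varphi-\varphi_J)+\sum_{\ell=0}^J(\varphi_\ell-\varphi_{\ell-1})$ for an integer $J\geq0$, we get
\[
  U(A)\coloneqq\sup_{\Vert\varphi\Vert_\BL\leq1}\Bigl|\int_A\varphi\,\dd\xi\Bigr|\leq3\sqrt d\,R\,\Bigl(2^{-J}|\xi|(A)+\sum_{\ell=0}^J2^{-\ell}\sum_{Q\in\mathcal Q_\ell}|\xi(Q)|\Bigr).
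\]
The Cauchy--Schwarz inequality gives $\sum_{Q\in\mathcal Q_\ell}\rho(Q)^{1/2}\leq2^{\ell d/2}\rho(A)^{1/2}$. By \eqref{eq:cells} and Minkowski's inequality,
\[
  \Vert U(A)\Vert_2\leq3\sqrt d\,R\,\Lambda\,\rho(A)^{1/2}\Bigl(2^{-J}+K^{-1/2}\sum_{\ell=0}^J2^{\ell(d/2-1)}\Bigr).
\]
Choose $J$ with $K^{1/d}\leq2^J<2K^{1/d}$. Up to a constant depending on $d$, the last sum is at most $1$ if $d=1$, $\log(1+K)$ if $d=2$, and $K^{1/2-1/d}$ if $d\geq3$. In all cases,
\[
  \Vert U(A)\Vert_2\leq C_d\,R\,\Lambda\,\rho(A)^{1/2}\eps_d(K).
\]

Now partition $\RR^d$ into the sets $A_0\coloneqq\{|x|<1\}$ and $A_j\coloneqq\{2^{j-1}\leq|x|<2^j\}$, $j\geq1$. Each $A_j$ lies in a half-open cube of side $2^{j+1}$, and $\rho(A_j)\leq(1+M_q(\rho))2^{-(j-1)q}$ by Markov's inequality. Since $\bl{\xi}\leq\sum_jU(A_j)$,
\[
  \EE\bigl(\bl{\xi}^2\bigr)^{1/2}\leq C_d\,\Lambda\,(1+M_q(\rho))^{1/2}\,\eps_d(K)\sum_{j\geq0}2^{j+1}2^{-(j-1)q/2}.
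\]
The series converges because $q>2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM2015}
V.~Bansaye and S.~M\'el\'eard.
\emph{Stochastic Models for Structured Populations}.
Springer, 2015.

\bibitem{CRT2026}
W.~Cao, Z.~Ren and X.~Tan.
Quantitative weak propagation of chaos for McKean--Vlasov branching diffusion processes.
arXiv:2601.08330, 2026.

\bibitem{CD2018}
R.~Carmona and F.~Delarue.
\emph{Probabilistic Theory of Mean Field Games with Applications I}.
Springer, 2018.

\bibitem{CKT2024}
J.~Claisse, J.~Kang and X.~Tan.
On McKean--Vlasov branching diffusion processes.
arXiv:2404.12964, 2024.

\bibitem{DSS2013}
S.~Dereich, M.~Scheutzow and R.~Schottstedt.
Constructive quantization: approximation by empirical measures.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 49:1183--1203, 2013.

\bibitem{Dud1969}
R.~M. Dudley.
The speed of mean Glivenko--Cantelli convergence.
\emph{Ann. Math. Statist.}, 40:40--50, 1969.

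\bibitem{FM2015}
J.~Fontbona and S.~M\'el\'eard.
Non local Lotka--Volterra system with cross-diffusion in an heterogeneous medium.
\emph{J. Math. Biol.}, 70:829--854, 2015.

\bibitem{FMH2022}
J.~Fontbona and F.~Mu\~noz-Hern\'andez.
Quantitative mean-field limit for interacting branching diffusions.
\emph{Electron. J. Probab.}, 27:1--32, 2022.
Theorem and section numbers refer to arXiv:2101.04099.

\bibitem{FG2015}
N.~Fournier and A.~Guillin.
On the rate of convergence in Wasserstein distance of the empirical measure.
\emph{Probab. Theory Related Fields}, 162:707--738, 2015.

\bibitem{FM2004}
N.~Fournier and S.~M\'el\'eard.
A microscopic probabilistic description of a locally regulated population and macroscopic approximations.
\emph{Ann. Appl. Probab.}, 14:1880--1919, 2004.

\bibitem{SKT1979}
N.~Shigesada, K.~Kawasaki and E.~Teramoto.
Spatial segregation of interacting species.
\emph{J. Theoret. Biol.}, 79:83--99, 1979.

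\bibitem{Szn1991}
A.-S. Sznitman.
Topics in propagation of chaos.
In \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX--1989}, Lecture Notes in Math. 1464, pages 165--251. Springer, 1991.

\end{thebibliography}

\end{document}
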